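\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Luk}{\textup{\L}}
\newcommand{\SL}{\textup{S5(\L)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\RC}{\mathrm{RC}}
\DeclareMathOperator{\bool}{bool}
\DeclareMathOperator{\same}{eq}
\DeclareMathOperator{\diff}{ne}

\title[Admissible rules of monadic \L ukasiewicz logic]
{Admissible rules of monadic \L ukasiewicz logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{\L ukasiewicz logic, monadic MV-algebra, one-variable fragment,
admissible rule, basis, McNaughton function, rational polytope,
exponential space.}

\subjclass[2020]{Primary: 03B50. Secondary: 03B25, 03B45, 06D35, 52B20, 68Q17.}


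\begin{document}

\begin{abstract}
Let \SL{} be the one-variable fragment of infinite-valued \L ukasiewicz
predicate logic, that is, the logic of monadic MV-algebras.
For propositional \L ukasiewicz logic, Je\v r\'abek proved that
admissibility of rules is PSPACE-complete and found a basis of admissible
rules. We solve the decision problem and the basis problem for \SL.
A rule fails to be admissible iff its conclusions can be refuted along a
path of finite models of its premises that starts at a one-point model and
is piecewise linear with integer coefficients. From this we deduce that
admissibility is decidable. It is in fact EXPSPACE-complete, although
consequence in \SL{} is only coNP-complete. Finally we give an explicit
infinite independent basis of admissible rules, and show that the same rules
remain admissible when arbitrary first-order formulas without equality may
be substituted.
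\end{abstract}

\maketitle

\section{Introduction}

Background on infinite-valued \L ukasiewicz logic \Luk{} can be found in
\cite{cdm} and \cite{haj98}, and on admissible rules in \cite{ryb}.
A {\it rule} $\Gamma/\Delta$ is a pair of finite sets of formulas. It is
{\it admissible} in a logic if every substitution that turns all members of
$\Gamma$ into theorems turns some member of $\Delta$ into a theorem.
In algebraic terms, the admissible rules form the universal theory of the
free algebra on countably many generators. Since the definition quantifies
over all substitutions, a decision procedure for the logic does not by
itself decide admissibility.

Rybakov \cite{ryb} proved that admissibility is decidable in intuitionistic
logic and in many transitive modal logics. For intuitionistic logic and S4
the problem is coNEXP-complete, \cite{jer07}. In \Luk{} unification is
nullary, \cite{marspa}, so one cannot reduce the problem to finitely many
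maximally general substitutions. Using rational polyhedra, Je\v r\'abek
\cite{jer10a, jer10b, jer13} nevertheless proved the following:
{\it Admissibility in \Luk{} is PSPACE-complete, and the admissible rules
have an explicit basis but no finite one.} For the related description of
the finitely generated subalgebras of free MV-algebras see \cite{cab}.

The valid formulas of \L ukasiewicz predicate logic are not recursively
enumerable, \cite{sca}. Its one-variable fragment, however, was axiomatized
by Rutledge \cite{rut}. This fragment is known as {\it monadic \L ukasiewicz
logic}, or as the modal logic \SL, and its algebras are the monadic
MV-algebras. See \cite{ccdr, dingri, haj10}. To our knowledge it has
remained open whether its admissible rules are decidable, and no basis for
them was known.

In Theorem \ref{theorem:paths} we characterize the admissible rules of \SL{}
by means of paths of finite models, and in Theorem \ref{theorem:graph} we
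reduce the existence of such a path to connectivity in a finite graph.
When all models have a single world, this is in substance the criterion of
\cite{jer10a}, from which we take the notion of anchored polytope.
What is new in \SL{} is that a moving world can only appear or disappear by
splitting from, or merging with, another one. Thus a path may have to carry
exponentially many worlds, even though only a few are needed at any one time.

\smallskip

These worlds can serve as the tape of a Turing machine. In Section
\ref{sec:complexity} we prove that admissibility in \SL{} is
EXPSPACE-complete.

\smallskip

The last section is devoted to bases. Theorem \ref{theorem:basis} shows that
an independent basis for \SL{} is obtained by modalizing one rule of
Je\v r\'abek's basis for \Luk. As a consequence (Corollary
\ref{corollary:predicate}), one can decide whether a one-variable rule is
admissible in the full predicate logic.

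\section{Preliminaries}

\subsection{Formulas and models}

{\it Formulas} are built from variables and the constant $0$ by a binary
connective $\to$ and a unary connective $\Box$. A {\it model} for the
variables $x_1,\ldots,x_n$, $n\geq 1$, is a nonempty set
$K\subseteq[0,1]^n$, whose points are called {\it worlds}. Each formula
$\varphi$ in these variables defines a function $\varphi_K\colon K\to[0,1]$.
The variables define the coordinate functions, $0_K=0$, and
$$
(\varphi\to\psi)_K=\min(1,1-\varphi_K+\psi_K),\qquad
(\Box\varphi)_K=\inf_{x\in K}\varphi_K(x).
$$
As usual, $\neg\varphi$ stands for $\varphi\to0$ and $\Diamond$ for
$\neg\Box\neg$. The derived formulas $\varphi\vee\psi$,
$\varphi\wedge\psi$, $\varphi\leftrightarrow\psi$ and $\varphi^N$ have the
values $\max(\varphi,\psi)$, $\min(\varphi,\psi)$, $1-|\varphi-\psi|$ and
$\max(0,1-N(1-\varphi))$. An empty disjunction is $0$.

We write $K\models\varphi$ if $\varphi_K$ is constantly $1$. For a finite set
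$\Gamma$ of formulas, $\Gamma\models\varphi$ means that every model of
$\Gamma$ is a model of $\varphi$. The theorems of \SL{} are the {\it valid}
formulas, those true in all models. Reading $x_j$ as an atomic formula
$P_j(v)$ and $\Box$ as $\forall v$, they are the valid one-variable formulas
of $[0,1]$-valued predicate logic.

Let $\sigma$ be a substitution sending $x_1,\ldots,x_n$ to formulas in $m$
variables. For a model $L\subseteq[0,1]^m$ let
$\sigma_L=((\sigma x_1)_L,\ldots,(\sigma x_n)_L)\colon L\to[0,1]^n$.
By induction on $\varphi$,
\begin{equation}\label{equation:substitution}
(\sigma\varphi)_L=\varphi_{\sigma_L(L)}\circ\sigma_L.
\end{equation}
We say that $\sigma$ {\it unifies} $\Gamma$ if $\sigma\gamma$ is valid for
all $\gamma\in\Gamma$.

Given a finite set $\Phi$ of formulas, list their boxed subformulas as
$\Box\psi_1,\ldots,\Box\psi_r$, shorter ones first. For each subformula
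$\theta$ of a member of $\Phi$, replace every outermost boxed subformula
$\Box\psi_i$ of $\theta$ by a new variable $c_i$. The resulting box-free
formula defines a continuous function $\theta^*(c,x)$ on
$[0,1]^r\times[0,1]^n$. Putting
$c(K)=((\Box\psi_1)_K,\ldots,(\Box\psi_r)_K)$ we have
$$
\theta_K(x)=\theta^*(c(K),x)\quad\mbox{ for all }x\in K.
$$
Since $\psi_i^*$ does not depend on $c_i,\ldots,c_r$, induction on $i$ gives
\begin{equation}\label{equation:boxes}
c=c(K)\quad\mbox{ iff }\quad
c_i=\inf_{x\in K}\psi_i^*(c,x)\ \mbox{ for all }i=1,\ldots,r.
\end{equation}

\begin{lemma}\label{lemma:small}
Let $\Phi$ and $r$ be as above, and let $x$ be a world of a model $K$. There
is a model $K'\ni x$ with at most $r+1$ worlds such that, for all
$\varphi\in\Phi$, we have $\varphi_{K'}(x)=\varphi_K(x)$, and
$K\models\varphi$ implies $K'\models\varphi$.
\end{lemma}

\begin{proof}
Let $c=c(K)$. Choose $y_i$ in the closure of $K$ with $\psi_i^*(c,y_i)=c_i$,
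and let $K'=\{x,y_1,\ldots,y_r\}$. By continuity and
(\ref{equation:boxes}), $c(K')=c$. So $\varphi_K$ and $\varphi_{K'}$ are
restrictions of the same continuous function $\varphi^*(c,\cdot)$.
\end{proof}

Thus validity and consequence can be tested on finite models. {\it From now
on all models are finite}, except in Corollary \ref{corollary:predicate}.
For a tuple $y=(y_1,\ldots,y_k)\in([0,1]^n)^k$ we let $|y|$ denote the model
$\{y_1,\ldots,y_k\}$; repetitions are allowed. By induction on $\varphi$,
the functions
\begin{equation}\label{equation:tuples}
y\mapsto\varphi_{|y|}(y_i),\qquad i=1,\ldots,k,
\end{equation}
are continuous.

\begin{lemma}\label{lemma:gap}
Suppose $\varphi_K(x)<1$ whenever $K\models\beta$ and $x\in K$. Then there is
an integer $N\geq2$ such that $\varphi_K(x)\leq1-1/N$ for all such $K$ and
$x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma:small} to $\Phi=\{\beta,\varphi\}$. All the values in
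question are taken by the continuous function $y\mapsto\varphi_{|y|}(y_1)$
on the compact set of $(r+1)$-tuples $y$ with $|y|\models\beta$.
\end{proof}

\subsection{$\Z$-maps and anchored polytopes}

A {\it $\Z$-map} is a continuous piecewise affine map $[0,1]^m\to\R^l$ with
finitely many pieces, each having integer coefficients. $\Z$-maps send
integer points to integer points, and are closed under composition, sums,
differences, maxima and minima. Hence the functions (\ref{equation:tuples})
are $\Z$-maps. By McNaughton's theorem \cite{mcn}, the $\Z$-maps
$[0,1]^m\to[0,1]$ are exactly the functions defined by box-free formulas.
We will use such maps as connectives without further comment.

For a rational polytope $E\subseteq[0,1]^m$ we fix a $\Z$-map $d_E\geq0$
whose zeroset is $E$. For instance, if $E$ is defined by inequalities
$f_i\leq0$ with integer coefficients, take $d_E=\sum_i\max(0,f_i)$.

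\begin{definition}\label{definition:path}
Let $\Gamma$ be a finite set of formulas in $x_1,\ldots,x_n$. A
{\em $\Gamma$-path} is a $\Z$-map
$\rho=(\rho_1,\ldots,\rho_k)\colon[0,1]\to([0,1]^n)^k$, for some $k\geq1$,
such that
\begin{itemize}
\item[(i)] $\rho_1(0)=\cdots=\rho_k(0)$;
\item[(ii)] $|\rho(t)|\models\Gamma$ for all $t\in[0,1]$.
\end{itemize}
The path {\em refutes} $\delta$ if $|\rho(t)|\not\models\delta$ for some $t$.
\end{definition}

Note that $|\rho(0)|=\{b\}$ for some $b\in\{0,1\}^n$. We call such a model a
{\it Boolean singleton}.

The next lemma records two standard facts. Part (i) is the one-dimensional
case of the construction of $\Z$-maps from their values at the vertices of a
unimodular triangulation. Compare \cite[Lemmas 4.1 and 2.7]{cabmun}.

\begin{lemma}\label{lemma:standard}
\begin{itemize}
\item[(i)] Let $a,a'$ and $d,d'>0$ be integers with $a'd-ad'=1$. If
$du,d'u'\in\Z^l$, then the affine map $\R\to\R^l$ sending $a/d$ to $u$ and
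$a'/d'$ to $u'$ has integer coefficients.
\item[(ii)] On a polytope $P$, let $g$ be affine and let $f\geq0$ be
continuous and piecewise affine. If $g$ vanishes wherever $f$ does, then
$|g|\leq\Lambda f$ for some integer $\Lambda>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write the map as $t\mapsto tA+B$. The system $aA+dB=du$,
$a'A+d'B=d'u'$ has determinant $-1$.
(ii) Triangulate $P$ so that $f$ is affine on each simplex, and choose
$\Lambda$ so that the inequality holds at all vertices.
\end{proof}

Following \cite{jer10a}, a subset of $\R^l$ is {\it anchored} if its affine
hull contains a point of $\Z^l$. Supersets of anchored sets are anchored, and
so are their images under affine maps with integer coefficients. The next two
lemmas are versions of facts used in \cite{jer10a, jer10b}. We include short
proofs.

\begin{lemma}\label{lemma:anchored}
Let $Q\subseteq\R^l$ be a nonempty rational polytope.
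\begin{itemize}
\item[(i)] If $Q$ is anchored, then $Q$ meets $\frac1d\Z^l$ for all large
integers $d$.
\item[(ii)] If $Q$ is not anchored, then for some prime $p$ there is an affine
function with integer coefficients which is constantly $1/p$ on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the affine hull of $Q$ as $q+V$, with $q$ a rational point and $V$ a
rational subspace. In case (i) we may take $q\in\Z^l$. For large $d$ the set
$q+\frac1d(V\cap\Z^l)$ then meets the relative interior of $Q$.

For (ii), since $V\cap\Z^l$ is a direct summand of $\Z^l$, the space $V$ is
the kernel of an integer matrix $A$ mapping $\Z^l$ onto some $\Z^j$. As $Q$
is not anchored, $Aq\notin\Z^j$. So some row of $A$ takes on $Q$ a constant
value $e/d$, where $d>1$ and $\gcd(e,d)=1$. For any prime $p$ dividing $d$
we have $1/p\in\Z\,(e/d)+\Z$.
\end{proof}

\begin{lemma}\label{lemma:chain}
Let $Q_1,\ldots,Q_s\subseteq[0,1]^l$ be anchored rational polytopes, $s\geq1$.
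Let $u_0,\ldots,u_s$ be rational points with $u_0\in\Z^l$ and
$u_{j-1},u_j\in Q_j$ for all $j$. Then there is a $\Z$-map
$f\colon[0,1]\to Q_1\cup\cdots\cup Q_s$ with $f(0)=u_0$ whose range contains
every $u_j$.
\end{lemma}

\begin{proof}
Appending the reversed sequences, we may assume $u_s=u_0$. By Lemma
\ref{lemma:anchored}(i) there is an integer $D>0$ such that all $Du_j$ are
integer points, and each $Q_j$ meets $\frac1d\Z^l$ for all $d\geq D$. Put
$f(0)=u_0$, and for $d=1,\ldots,(s+1)D$ put
$$
f(1/d)=\begin{cases}
u_0&\mbox{if }d\leq D,\\
\mbox{any point of }Q_j\cap\frac1d\Z^l&\mbox{if }jD<d<(j+1)D,\ 1\leq j\leq s,\\
u_j&\mbox{if }d=(j+1)D,\ 1\leq j\leq s.
\end{cases}
$$
Extend $f$ affinely between consecutive points. By Lemma
\ref{lemma:standard}(i), $f$ is a $\Z$-map. By convexity it sends
$[1/((j+1)D),1/(jD)]$ into $Q_j$. Outside these intervals it equals $u_0$.
\end{proof}

\section{Admissible rules and paths of models}\label{sec:paths}

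\begin{theorem}\label{theorem:paths}
A rule $\Gamma/\Delta$ is not admissible in \SL{} iff some $\Gamma$-path
refutes every member of $\Delta$. In this case there is a substitution in a
single variable that unifies $\Gamma$ and no member of $\Delta$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Let $\sigma$ be a substitution in $m$ variables that unifies
$\Gamma$ and no $\delta\in\Delta$. For each $\delta$ choose a tuple
$y^\delta$ with $|y^\delta|\not\models\sigma\delta$. Repeating entries, we may
assume that all these tuples have the same length $k$. By the continuity of
(\ref{equation:tuples}) we may also assume that they are rational. Lemma
\ref{lemma:chain}, with every $Q_j$ equal to the whole cube, yields a $\Z$-map
$\lambda\colon[0,1]\to([0,1]^m)^k$ with $\lambda(0)=0$ passing through every
$y^\delta$. (If $\Delta=\emptyset$, take $\lambda=0$.) Define
$$
\rho_i(t)=\sigma_{|\lambda(t)|}(\lambda_i(t)),\qquad i=1,\ldots,k.
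$$
Then $\rho$ is a $\Z$-map whose components agree at $0$. By
(\ref{equation:substitution}), $|\rho(t)|\models\varphi$ iff
$|\lambda(t)|\models\sigma\varphi$. Hence $\rho$ is a $\Gamma$-path refuting
every $\delta\in\Delta$.

\medskip
$(\Leftarrow)$ Let $\rho$ be such a path, with coordinates $\rho_{ij}$
($1\leq i\leq k$, $1\leq j\leq n$), and let $|\rho(0)|=\{b\}$. Choose pairwise
disjoint nondegenerate closed intervals $J_1,\ldots,J_k\subseteq[0,1]$ with
rational endpoints, and let $a_i$ be the midpoint of $J_i$. For a large
integer $\Lambda$ put
$$
u_i=\max(0,1-\Lambda d_{J_i}),\qquad v_i=\max(0,1-\Lambda d_{\{a_i\}}).
$$
Then $u_i$ is $1$ on $J_i$ and $0$ on the other intervals, while $v_i(a_i)=1$
and $v_i$ vanishes outside $J_i$ and at its endpoints. Using one variable
$z$, define
$$
\tau=\Box\Bigl(\bigvee_iv_i(z)\Bigr)\wedge\bigwedge_i\Diamond v_i(z),
\qquad
\sigma x_j=\begin{cases}
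\bigvee_i\,(u_i(z)\wedge\rho_{ij}(\tau))&\mbox{if }b_j=0,\\[1mm]
\bigwedge_i\,(\neg u_i(z)\vee\rho_{ij}(\tau))&\mbox{if }b_j=1.
\end{cases}
$$
Let $L\subseteq[0,1]$ be a model, and let $t$ be the constant value of
$\tau_L$. If $t=0$, then $\rho_{ij}(t)=b_j$ for all $i,j$, so $\sigma_L$ is
constantly $b$. If $t>0$, then $L\subseteq\bigcup_iJ_i$ and $L$ meets every
$J_i$; moreover $\sigma_L$ takes the value $\rho_i(t)$ on $L\cap J_i$. In both
cases
\begin{equation}\label{equation:image}
\sigma_L(L)=|\rho(t)|.
\end{equation}
Every $t\in[0,1]$ occurs: take $L=\{a,a_2,\ldots,a_k\}$ with $a\in J_1$ and
$v_1(a)=t$. By (\ref{equation:substitution}) and (\ref{equation:image}),
$\sigma$ unifies $\Gamma$ and no member of $\Delta$.
\end{proof}

Theorem \ref{theorem:paths} gives no bound on the number of worlds. To obtain
a finite criterion, fix $\Gamma/\Delta$ and let $\psi_1,\ldots,\psi_r$ and
$\theta^*$ be defined from $\Phi=\Gamma\cup\Delta$.

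A {\it branch} $e$ selects, for each subformula $\theta\to\theta'$, one of the
two inequalities $\theta\leq\theta'$, $\theta\geq\theta'$. It determines affine
functions $\theta^e(c,x)$ with integer coefficients: $x_j^e=x_j$, $0^e=0$,
$(\Box\psi_i)^e=c_i$, and $(\theta\to\theta')^e$ is $1$ in the first case and
$1-\theta^e+\theta'^e$ in the second. Let $P_e\subseteq[0,1]^{r+n}$ be the
polytope on which the functions $\theta^e$ satisfy all the selected
inequalities. By induction on subformulas, $P_e$ is also the set on which the
functions $\theta^*$ satisfy them, and $\theta^*=\theta^e$ on $P_e$.

A {\it cell} $E$ consists of a branch $e$ and a set
$W(E)\subseteq\{1,\ldots,r\}$. We also write $E$ for the rational polytope
cut out of $P_e$ by the conditions
$$
\gamma^e=1\ \ (\gamma\in\Gamma),\qquad
\psi_i^e\geq c_i\ \ (1\leq i\leq r),\qquad
\psi_i^e=c_i\ \ (i\in W(E)).
$$
A nonempty finite family $T=(E_\iota)_{\iota\in I}$ of cells is {\it full} if
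the sets $W(E_\iota)$ cover $\{1,\ldots,r\}$. We associate with it the rational
polytope
$$
Q_T=\{(c,y)\in[0,1]^r\times([0,1]^n)^I\mid
(c,y_\iota)\in E_\iota\mbox{ for all }\iota\in I\}.
$$
By (\ref{equation:boxes}), for every full family $T$,
\begin{equation}\label{equation:full}
(c,y)\in Q_T\quad\mbox{ implies }\quad c=c(|y|)\ \mbox{ and }\
|y|\models\Gamma.
\end{equation}
A set of cells is regarded as a family indexed by itself.

\begin{definition}\label{definition:graph}
A {\em state} is a full set $T$ of cells such that $Q_T$ is anchored.
\begin{itemize}
\item[(i)] States $T,T'$ are {\em adjacent} if there are $c\in[0,1]^r$ and a
relation $S\subseteq T\times T'$, projecting onto both $T$ and $T'$, such that
for each $(E,E')\in S$ the polytope $E\cap E'$ contains a point of the form
$(c,x)$.
\item[(ii)] A {\em root} is a state $\{E\}$ such that $E$ contains an integer
point.
\item[(iii)] A state $T$ {\em refutes} $\delta\in\Delta$ if
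$\delta^*(c,y_E)<1$ for some $(c,y)\in Q_T$ and $E\in T$.
\end{itemize}
\end{definition}

\begin{theorem}\label{theorem:graph}
The rule $\Gamma/\Delta$ is not admissible in \SL{} iff some connected
component of the graph of states contains a root and, for each
$\delta\in\Delta$, a state refuting $\delta$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Let $\rho=(\rho_1,\ldots,\rho_k)$ be given by Theorem
\ref{theorem:paths}, and let $c(t)=c(|\rho(t)|)$. Consider the coordinates of
$c$ and $\rho$, together with all the functions
$t\mapsto\theta^*(c(t),\rho_l(t))$ for subformulas $\theta$. These are finitely
many $\Z$-maps. Choose $0=t_0<\cdots<t_s=1$ such that on each interval
$[t_{j-1},t_j]$ they are all affine, and no difference of two of them changes
sign.

For each $l$ and $j$ define a cell $E_{lj}$ as follows. Its branch selects
inequalities that hold at $(c(t),\rho_l(t))$ throughout $[t_{j-1},t_j]$, and
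$W(E_{lj})$ is the set of $i$ such that $\psi_i^*(c(t),\rho_l(t))=c_i(t)$
throughout this interval. Then
\begin{equation}\label{equation:incell}
(c(t),\rho_l(t))\in E_{lj}\quad\mbox{ for all }t\in[t_{j-1},t_j].
\end{equation}
Let $T_j=\{E_{1j},\ldots,E_{kj}\}$. On $[t_{j-1},t_j]$ the function $c_i$ is
the minimum of the pairwise comparable functions $\psi_i^*(c,\rho_l)$, so it
equals one of them. Thus $T_j$ is full.

For each $E\in T_j$ pick an index $l(E)$ with $E_{l(E)j}=E$. The map
$t\mapsto(c(t),(\rho_{l(E)}(t))_{E\in T_j})$ sends $[t_{j-1},t_j]$ into
$Q_{T_j}$, and is affine with integer coefficients on this interval. A
nondegenerate interval is anchored, so $T_j$ is a state. If $\delta$ has value
$<1$ at the world $\rho_l(t)$ for some $t\in[t_{j-1},t_j]$, the choice
$l(E_{lj})=l$ shows that $T_j$ refutes $\delta$.

By (\ref{equation:incell}), the point $c(t_j)$ and the relation
$\{(E_{lj},E_{l,j+1})\mid1\leq l\leq k\}$ show that $T_j$ is adjacent to
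$T_{j+1}$. Finally, let $|\rho(0)|=\{b\}$. The integer point $(c(0),b)$ lies in
a cell $E_0$ with $W(E_0)=\{1,\ldots,r\}$. Then $\{E_0\}$ is a root, and the
point $c(0)$ and the relation $\{E_0\}\times T_1$ show that it is adjacent to
$T_1$.

\medskip
$(\Leftarrow)$ Choose a walk $T_0,\ldots,T_s$ that starts at a root and
visits, for each $\delta\in\Delta$, a state refuting $\delta$. Let
$S_j\subseteq T_{j-1}\times T_j$ witness adjacency. Let $I$ be the set of all
sequences $\iota=(\iota_0,\ldots,\iota_s)\in T_0\times\cdots\times T_s$ with
$(\iota_{j-1},\iota_j)\in S_j$ for all $j$. Since each $S_j$ projects onto both
factors, every cell of $T_j$ is the $j$th term of some $\iota\in I$. So the
family $(\iota_j)_{\iota\in I}$ is full. Let $Q_j$ be its polytope. The
polytopes $Q_0,\ldots,Q_s$ lie in the same cube, and have the following
properties.
\begin{itemize}
\item[(a)] $Q_j$ is anchored, because it contains the image of $Q_{T_j}$ under
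the map $(c,(y_E)_E)\mapsto(c,(y_{\iota_j})_\iota)$.
\item[(b)] If $T_j$ refutes $\delta$, then $Q_j$ has a rational point $(c,y)$
with $|y|\not\models\delta$. Indeed, by the same map, for some $\iota$ the
affine function $\delta^*(c,y_\iota)$ is $<1$ somewhere on $Q_j$, hence at a
vertex. Now use (\ref{equation:full}).
\item[(c)] $Q_{j-1}\cap Q_j$ is nonempty by the definition of adjacency, and
so has a rational point.
\item[(d)] $Q_0$ contains an integer point of the form $(c,b,\ldots,b)$.
\end{itemize}
Apply Lemma \ref{lemma:chain}, listing each $Q_j$ as many times as needed. We
obtain a $\Z$-map $[0,1]\to\bigcup_jQ_j$ that starts at the point in (d) and
passes through the points in (b). By (\ref{equation:full}), deleting the
coordinates $c$ leaves a $\Gamma$-path that refutes every $\delta\in\Delta$.
By Theorem \ref{theorem:paths}, the rule is not admissible.
\end{proof}

\section{The complexity of admissibility}\label{sec:complexity}

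The graph of states may have doubly exponential size. Theorem
\ref{theorem:complexity} below shows that the resulting exponential space
algorithm is essentially optimal. As in \cite{jer13}, computations will be
encoded by paths. Here the tape is stored in the set of worlds. Since paths
can be run backwards, we use the familiar fact that directed and undirected
reachability of acceptance agree for deterministic machines, \cite{lewpap}.

Let $M$ be a deterministic one-tape Turing machine with alphabet $\{0,1\}$,
and let $N\geq1$ be written in unary. Say that $(M,N)$ {\it accepts} if $M$,
started at the left end of a tape of $2^N$ zeros, reaches its accepting state
without leaving this tape. Deciding whether $(M,N)$ accepts is EXPSPACE-hard:
the input of a machine working in exponential space can be written by its
finite control, and its symbols can be coded by blocks of bits.

\begin{lemma}\label{lemma:machine}
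{}From $(M,N)$ one can compute in polynomial time formulas $\gamma$ and
$\delta$, without nested boxes, such that $(M,N)$ accepts iff some
$\{\gamma\}$-path refutes $\delta$.
\end{lemma}

\begin{proof}
A {\it configuration} is a pair $(p,A)$. Here $A\subseteq\{0,1\}^N$ is the set
of addresses at which the tape holds $1$, and $p\in\{0,1\}^m$ consists of a
code of the state followed by the address of the head. We arrange that the
accepting state is the only state whose code begins with $1$. Call $(p,A)$
{\it final} if $p_1=1$. Every configuration has at most one successor, and
final ones have none. A configuration is {\it winning} if it leads to a final
one in zero or more steps. Then a configuration that has a successor is
winning iff its successor is. Moreover, $(M,N)$ accepts iff the initial
configuration $(p^0,\emptyset)$ is winning.

For $p,p'\in\{0,1\}^m$, $h\in\{0,1\}^N$ and bits $a,a'$, let $R(p,p',h,a,a')$
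say that one of the following holds:
\begin{itemize}
\item[--] $p'=p$ and $a'=a$;
\item[--] $h$ is the head address in $p$, and $M$, reading $a$ in $p$, writes
$a'$ and passes to $p'$.
\end{itemize}
This condition is expressed by a formula $R$ of polynomial size, built from
variables and negated variables by a bounded number of layers of conjunctions
and disjunctions. For $B\subseteq\{0,1\}^N\setminus\{h\}$ put $B_0=B$ and
$B_1=B\cup\{h\}$. If $R(p,p',h,a,a')$ holds, then $(p',B_{a'})$ is either
$(p,B_a)$ or its successor. Hence
\begin{equation}\label{equation:winning}
(p,B_a)\mbox{ is winning\quad iff\quad }(p',B_{a'})\mbox{ is winning.}
\end{equation}

Our variables are the {\it control variables} $p,p',h,a,a',w$, where $w$ is a
single variable, together with $v=(v_1,\ldots,v_N)$ and $z$. We use the same
letters for their values. For tuples $u,u'$ put
$$
\bool(u)=\bigwedge_j(u_j\vee\neg u_j),\quad
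\same(u,u')=\bigwedge_j(u_j\leftrightarrow u'_j),\quad
\diff(u,u')=\bigvee_j(u_j\leftrightarrow\neg u'_j).
$$
Now define
\begin{align*}
\zeta&=(a\wedge\neg w)\vee(a'\wedge w)\vee(a\wedge a'),\\
\mu&=\same(v,h)\wedge(z\leftrightarrow\zeta),\\
\nu&=z\wedge\bool(v),\\
\alpha_0&=\neg w\wedge\bool(p)\wedge\Box(\neg z\vee\nu),\\
\alpha_1&=w\wedge\bool(p')\wedge\Box(\neg z\vee\nu),\\
\alpha_2&=\bool(p,p',h,a,a')\wedge R\wedge\Diamond\mu\wedge
\Box\bigl(\neg z\vee(\nu\wedge\diff(v,h))\vee\mu\bigr),\\
\kappa&=\neg w\wedge\same(p,p^0)\wedge\Box\neg z.
\end{align*}
When $a,a'$ are bits, $\zeta$ has the value $(1-w)a+wa'$. With $u$ ranging over
the individual control variables, let
$$
\gamma=\bigwedge_u(\Diamond u\to\Box u)\wedge
(\alpha_0\vee\alpha_1\vee\alpha_2)\wedge
\bigl(\kappa\vee(\Diamond v_1\wedge\Diamond\neg v_1)\bigr),
\qquad\delta=w\vee\neg p_1.
$$
With balanced bracketing these formulas have logarithmic depth, so they keep
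polynomial size when the derived connectives are expanded.

In a model of $\gamma$ the control variables are constant. Hence so are
$\alpha_0,\alpha_1,\alpha_2,\kappa$, and some $\alpha_i$ is true. The models of
$\gamma$ are therefore covered by the following finitely many {\it pieces}.
\begin{itemize}
\item[--] $V_0(p,A)$: the models of $\gamma\wedge\alpha_0$ with the given value
of $p$, in which $A$ is the set of values of $v$ at the worlds with $z=1$.
\item[--] $V_1(p',A)$: the same, with $\alpha_1$ and $p'$ in place of $\alpha_0$
and $p$.
\item[--] $U(p,p',h,a,a',B)$, where $R(p,p',h,a,a')$ holds: the models of
$\gamma\wedge\alpha_2$ with the given values of $p,p',h,a,a'$, in which $B$ is
the set of values $v\neq h$ at the worlds with $z=1$.
\end{itemize}
Call these pieces winning if $(p,A)$, $(p',A)$ and $(p,B_a)$, respectively, are
winning.

\medskip
\noindent{\it Claim 1.} Two pieces with a common model $K$ are either both
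winning or both not winning.

\medskip
If $0<w<1$ in $K$, then $K$ lies in only one piece. Suppose $w=0$. Then $K$ lies
in no piece $V_1$ and in at most one piece $V_0$. If
$K\in U(p,p',h,a,a',B)$, then $\zeta=a$. So $K\models\alpha_0$, and $K$ has a
world with $v=h$ and $z=1$ iff $a=1$. That is, $K\in V_0(p,B_a)$. This settles
the case $w=0$. If $w=1$, the same argument shows that
$K\in U(p,p',h,a,a',B)$ implies $K\in V_1(p',B_{a'})$, and we conclude by
(\ref{equation:winning}).

\medskip
\noindent{\it Claim 2.} If a $\{\gamma\}$-path $\rho$ refutes $\delta$, then
$(M,N)$ accepts.

\medskip
For fixed $k$, the $k$-tuples $y$ with $|y|$ in a given piece form a closed set.
Indeed, truth of a formula is a closed condition. Among the models of
$\alpha_0$ or $\alpha_1$, the condition on $A$ says that each world has $z=0$ or
$v\in A$, and that each element of $A$ is the value of $v$ at some world with
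$z=1$. Among the models of $\alpha_2$, the condition on $B$ says that each world
has $z=0$ or $v\in B\cup\{h\}$, and that each element of $B$ is the value of $v$
at some world with $z=1$. These conditions are closed as well.

Thus the times $t$ at which $|\rho(t)|$ lies in a winning piece form a closed
set, and by Claim 1 so does its complement. When $\delta$ fails we have $w<1$
and $p_1>0$. The model then lies in a piece $V_0$ or $U$ with $p_1=1$, which is
winning. Since $[0,1]$ is connected, $|\rho(0)|$ lies in a winning piece. A
one-point model cannot satisfy $\Diamond v_1\wedge\Diamond\neg v_1$, so
$|\rho(0)|$ satisfies $\kappa$ and lies in $V_0(p^0,\emptyset)$. By Claim 1,
$(p^0,\emptyset)$ is winning.

\medskip
\noindent{\it Claim 3.} If $(M,N)$ accepts, then some $\{\gamma\}$-path refutes
$\delta$.

\medskip
We use tuples of worlds indexed by $\{0,1\}^N$, and move along straight segments
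between tuples with coordinates in $\{0,1\}$. Control variables always move
simultaneously in all worlds. At the start every world has $p=p^0$ and all other
coordinates $0$. First move the coordinates $v$ of the world with index $i$ from
$0$ to $i$, for all $i$. Along this segment $\alpha_0\wedge\kappa$ holds. From
now on the coordinates $v$ stay fixed, so that
$\Diamond v_1\wedge\Diamond\neg v_1$ holds.

Say that the tuple {\it displays} $(p,A)$ if $w=0$, the variables $p$ have the
given value, and the world $i$ has $z=1$ for $i\in A$ and $z=0$ otherwise. At
present it displays $(p^0,\emptyset)$. We pass from a displayed configuration to
its successor along four segments:
\begin{enumerate}
\item move $p',h,a,a'$ to the values that describe this step of $M$;
\item move $w$ from $0$ to $1$, and at the same time move the coordinate $z$ of
the world $h$ from $a$ to $a'$;
\item move $p$ to the value of $p'$, and $a$ to the value of $a'$;
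\item move $w$ from $1$ to $0$.
\end{enumerate}
Along these segments $\alpha_0$, $\alpha_2$, $\alpha_1$ and $\alpha_2$ hold,
respectively; in (4) we use the first alternative in $R$. Eventually a final
configuration is displayed, and then $\delta=0$. All our segments contain integer
points, so they are anchored. Lemma \ref{lemma:chain} yields the required path.
\end{proof}

\begin{theorem}\label{theorem:complexity}
Admissibility of rules in \SL{} is decidable, and is EXPSPACE-complete under
polynomial-time reductions. The lower bound already holds for rules with one
premise, one conclusion and no nested boxes.
\end{theorem}

\begin{proof}
Since EXPSPACE is closed under complementation, the lower bound follows from
Lemma \ref{lemma:machine} and Theorem \ref{theorem:paths}.

For the upper bound let the rule have length $\ell$. There are at most $2^\ell$
cells, each defined by $O(\ell)$ linear conditions with integer coefficients of
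absolute value $O(\ell)$. Thus a set $T$ of cells, a relation between two such
sets, and a system of inequalities for $Q_T$ can all be written in space
$2^{O(\ell)}$. Linear programming, computing the affine hull of a polytope given
by inequalities, and solving linear equations in integers can be done in
polynomial time, \cite{sch}. So in space $2^{O(\ell)}$ we can decide whether $T$
is a state and whether it refutes a given $\delta$. Roots are recognized by
trying all points of $\{0,1\}^{r+n}$. Adjacency is decided by trying all
relations $S$, each of which gives one linear feasibility problem. By Savitch's
theorem \cite{sav}, connectivity of two states is decidable in space
$2^{O(\ell)}$. Running through all roots and all states, we can test the
condition of Theorem \ref{theorem:graph} within the same bound.
\end{proof}

By contrast, Lemma \ref{lemma:small} and (\ref{equation:full}) show that
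$\Gamma\not\models\delta$ iff there is a full family $T$ of at most $r+1$ cells
such that some $\delta^*(c,y_\iota)$ takes a value $<1$ on $Q_T$. So consequence
in \SL{} is in coNP. It is coNP-hard already for box-free formulas,
\cite{mun87}.

\section{A basis of admissible rules}\label{sec:basis}

In this section all rules have a single conclusion. Let $\mathcal B$ be a set of
rules. We say that $\Gamma/\delta$ is {\it derivable from} $\mathcal B$ if there
is a finite sequence of formulas ending with $\delta$, each of which belongs to
$\Gamma$, or is a $\models$-consequence of earlier ones, or follows from earlier
ones by a substitution instance of a rule in $\mathcal B$. By
(\ref{equation:substitution}), consequence is preserved by substitutions. So any
rule derivable from admissible rules is admissible. A {\it basis} is a set of
admissible rules from which all admissible rules are derivable. It is
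{\it independent} if none of its members is derivable from the others.

For each prime $p$ fix a box-free formula $\chi_p(y)$ that takes the value $1$
exactly at $y=1/p$. Consider the rules
$$
\NA_p:\ \ \frac{x\vee\chi_p(y)}{x}\,,\qquad\qquad
\RC:\ \ \frac{(\Box y\vee\Box\neg y)^3\to x,\qquad x\vee\neg x}{x}\,.
$$
Erasing the boxes gives the basis for \Luk{} found in \cite{jer10b}. As in that
paper, the rules $\NA_p$ will remove the polytopes that are not anchored, and
$\RC$ will remove the unwanted components. Two additional facts are needed in the
modal setting. A linear relation involving several worlds must be expressed by a
formula, and one formula must detect every departure from a Boolean singleton.

Fix a rule $\Gamma/\delta$, with cells and states as in Section \ref{sec:paths}.
For a cell $E$, let $\varphi_E$ be obtained from a box-free formula for
$\max(0,1-d_E(c,x))$ by substituting $\Box\psi_i$ for $c_i$. For a full set $T$
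of cells put
$$
\varphi_T=\Box\Bigl(\bigvee_{E\in T}\varphi_E\Bigr)\wedge
\bigwedge_{E\in T}\Diamond\varphi_E.
$$
Then $K\models\varphi_T$ iff each point $(c(K),x)$ with $x\in K$ lies in a cell
of $T$, and each cell of $T$ contains such a point. In this case
$K\models\Gamma$, and any choice of worlds $y_E\in K$ with $(c(K),y_E)\in E$
gives a point of $Q_T$. The value of $\varphi_T$ does not depend on the world.
So a model of a disjunction of such formulas is a model of one of them.

\begin{lemma}\label{lemma:na}
If a full set $T$ of cells is not a state, then
$\varphi_T\models\chi_p(\eta)$ for some prime $p$ and some formula $\eta$.
\end{lemma}

\begin{proof}
If $Q_T$ is empty, then $\varphi_T$ has no models. Otherwise Lemma
\ref{lemma:anchored}(ii) gives a prime $p$ and affine functions $f_0$ and $f_E$
($E\in T$) with integer coefficients such that
\begin{equation}\label{equation:relation}
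f_0(c)+\sum_{E\in T}f_E(y_E)=1/p\quad\mbox{ for all }(c,y)\in Q_T.
\end{equation}
Moving integer constants between the summands, we may assume $f_E\geq0$ on
$[0,1]^n$.

Let $C$ be the projection of $Q_T$ to $[0,1]^r$. For fixed $c\in C$ the points
$y_E$ range independently over the nonempty fibers $\{x\mid(c,x)\in E\}$. By
(\ref{equation:relation}), each $f_E$ has a constant value $g_E(c)$ on its
fiber. The graph of $g_E$ is an affine image of $Q_T$, hence convex, so $g_E$ is
affine on $C$. By Lemma \ref{lemma:standard}(ii) there is an integer $\Lambda>0$
such that
$$
|f_E(x)-g_E(c)|\leq\Lambda\,d_E(c,x)\quad\mbox{ for all }E\in T
\mbox{ and }(c,x)\in C\times[0,1]^n.
$$
Let $F_E(c,x)=f_E(x)+\Lambda\,d_E(c,x)$, a nonnegative $\Z$-map. On
$C\times[0,1]^n$ we have $F_E(c,x)\geq g_E(c)$, with equality at the points of
$E$. Therefore
\begin{equation}\label{equation:minimum}
g_E(c(K))=\min_{x\in K}F_E(c(K),x)\quad\mbox{ whenever }K\models\varphi_T.
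\end{equation}

For $j=0,1,\ldots$ let $F_{E,j}=\min(1,\max(0,F_E-j))$. Only finitely many of
these are nonzero, and their sum is $F_E$. Each is a nondecreasing function of
$F_E$, so a world minimizing $F_E(c(K),\cdot)$ minimizes all of them. Let
$\theta_{E,j}$ be the formula $F_{E,j}(\Box\psi_1,\ldots,\Box\psi_r,x)$. By
(\ref{equation:relation}) and (\ref{equation:minimum}), in every model $K$ of
$\varphi_T$,
$$
f_0(c(K))+\sum_{E,j}(\Box\theta_{E,j})_K=1/p.
$$
The left-hand side, truncated to $[0,1]$, is a $\Z$-map of the values of
finitely many boxed formulas. Hence it is the value of a formula $\eta$.
\end{proof}

\begin{lemma}\label{lemma:rc}
If no Boolean singleton is a model of $\beta(x_1,\ldots,x_n)$, then
$\beta\models\neg\bigl((\Box\eta\vee\Box\neg\eta)^3\bigr)$ for some formula
$\eta$.
\end{lemma}

\begin{proof}
Let $x_j'=x_j\wedge\Diamond\neg x_j$. In any model, $x'_j$ is not constantly
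$1$, and it is constantly $0$ iff $x_j$ is constantly $0$ or constantly $1$.
Define
$$
\xi_1=x_1',\qquad\xi_j=\xi_{j-1}\vee(x_j'\wedge\neg\Diamond\xi_{j-1}).
$$
We check by induction that $\xi_j$ is never constantly $1$, and is constantly $0$
only if $x_1',\ldots,x_j'$ are. If $\xi_{j-1}$ is constantly $0$, then
$\xi_j=x'_j$. Otherwise $\xi_j$ is not constantly $0$. Moreover
$\neg\Diamond\xi_{j-1}<1$, so $\xi_j<1$ at any world where $\xi_{j-1}<1$.

Thus $\xi=\xi_n$ satisfies $\Box\xi\vee\Box\neg\xi<1$ in every model of $\beta$.
By Lemma \ref{lemma:gap} there is $N\geq2$ such that each model of $\beta$ has a
world with $\xi\geq1/N$ and a world with $\xi\leq1-1/N$.

Define $g$ on the Farey fractions of order $N$ by $g(0)=0$, $g(1)=1$, and
$g(a/d)=\lfloor d/2\rfloor/d$ for reduced fractions with $2\leq d\leq N$. Extend
$g$ affinely between consecutive fractions. By Lemma \ref{lemma:standard}(i),
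$g$ is a $\Z$-map. It satisfies $g\geq1/3$ on $[1/N,1]$ and $g\leq1/2$ on
$[0,1-1/N]$. For $\eta=g(\xi)$ we get $\Box\eta\leq1/2$ and
$\Box\neg\eta\leq2/3$ in every model of $\beta$. Hence
$(\Box\eta\vee\Box\neg\eta)^3=0$ in these models.
\end{proof}

\begin{theorem}\label{theorem:basis}
Let $\mathcal B=\{\RC\}\cup\{\NA_p\mid p\mbox{ prime}\}$.
\begin{enumerate}
\item The rules in $\mathcal B$ are admissible in \SL.
\item Every admissible rule of \SL{} is derivable from $\mathcal B$.
\item The basis $\mathcal B$ is independent, and \SL{} has no finite basis of
admissible rules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use Theorem \ref{theorem:paths}. Suppose that along a path of models of
$x\vee\chi_p(y)$, some component has $x<1$ at some time. Then this component has
$y=1/p$ on an interval of times, which is impossible for a $\Z$-map. Along a path
of models of the premises of $\RC$, the coordinate $x$ of each component is
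continuous and $\{0,1\}$-valued, hence constant. At time $0$ the model is a
Boolean singleton, so the first premise gives $x=1$.

\smallskip
(2) Let $\Gamma/\delta$ be admissible. Given a model $K$ of $\Gamma$, choose for
each world $x$ a cell $E\ni(c(K),x)$ whose set $W(E)$ consists of all $i$ such
that $x$ minimizes $(\psi_i)_K$. These cells form a full set $T$, and
$K\models\varphi_T$. Hence
$$
\Gamma\models\bigvee\{\varphi_T\mid T\mbox{ a full set of cells}\}.
$$
Suppose we have derived $\beta\vee\varphi_T$, where $T$ is not a state and
$\beta$ is the disjunction of the remaining terms. By Lemma \ref{lemma:na} we
obtain $\beta\vee\chi_p(\eta)$, and then $\beta$ by $\NA_p$. Removing such terms
one at a time, we derive $\beta_1\vee\beta_0$. Here $\beta_1$ is the disjunction
of the $\varphi_T$ over the states $T$ connected to a root, and $\beta_0$ is the
disjunction over the other states.

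If $K\models\varphi_T\wedge\varphi_{T'}$ for states $T,T'$, then these states are
adjacent: take $c=c(K)$, and let $S$ consist of the pairs $(E,E')$ such that
$(c,x)\in E\cap E'$ for some $x\in K$. So $\beta_1$ and $\beta_0$ have no common
model. By Lemma \ref{lemma:gap} there is $N$ such that the formula
$\alpha=\beta_1^N$ is $0$ in all models of $\beta_0$. It is $1$ in all models of
$\beta_1$.

A Boolean singleton $\{b\}$ that satisfies $\Gamma$ also satisfies $\beta_1$.
Indeed, the integer point $(c(\{b\}),b)$ lies in a cell $E$ with
$W(E)=\{1,\ldots,r\}$, and $\{E\}$ is a root. Since all models of $\beta_0$
satisfy $\Gamma$, none of them is a Boolean singleton. Lemma \ref{lemma:rc}
yields a formula $\eta$ such that
$$
\beta_1\vee\beta_0\models(\Box\eta\vee\Box\neg\eta)^3\to\alpha
\qquad\mbox{and}\qquad
\beta_1\vee\beta_0\models\alpha\vee\neg\alpha.
$$
By $\RC$ we derive $\alpha$, and hence $\beta_1$.

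Finally, if $K\models\varphi_T$ for a state $T$ and $\delta_K(x)<1$, then we can
use $x$ as one of the worlds $y_E$, so that $T$ refutes $\delta$. By Theorem
\ref{theorem:graph}, no state connected to a root refutes $\delta$. Therefore
$\beta_1\models\delta$.

\smallskip
(3) Consider the two-world model in which $y$ takes the values $0$ and $1$, and
all other variables are $0$. It satisfies the premises of $\RC$ but not its
conclusion. All formulas are $\{0,1\}$-valued in this model, so every instance of
every $\NA_p$ preserves truth in it. Hence $\RC$ is not derivable from the other
rules.

Next fix a prime $p$, and let
$$
X=([0,1]\times\{0\})\cup(\{1/p\}\times[0,1]).
$$
To $(s,t)\in X$ assign the one-point model in which $y=s$, $x=1-t$, and all other
variables are $0$. Each formula then defines the restriction to $X$ of a
$\Z$-map. Say that the formula {\it holds} if this function is constantly $1$.
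Consequence preserves this property. The premise of $\NA_p$ holds, and its
conclusion does not.

If $\alpha\vee\neg\alpha$ holds, then $\alpha$ is constant, because $X$ is
connected. If $(\Box\eta\vee\Box\neg\eta)^3\to\alpha$ also holds, evaluation at
$(0,0)$ shows that $\alpha$ holds. Now let $q\neq p$ be prime, and suppose that
$\alpha\vee\chi_q(\eta)$ holds while $\alpha$ does not. Then some function
$as+bt+e$ with $a,b,e\in\Z$ is constantly $1/q$ on a nondegenerate segment in
$X$. If the segment is horizontal, then $e=1/q$. If it is vertical, then
$a/p+e=1/q$. Both are impossible. So all instances of the other rules preserve
the property of holding, and $\NA_p$ is not derivable from them.

A finite basis would be derivable from a finite subset of $\mathcal B$. This
subset would itself be a basis, contrary to independence.
\end{proof}

As in Section 2, read $x_j$ as $P_j(v)$ and $\Box$ as $\forall v$. A
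{\it first-order substitution} replaces each $P_j(v)$ by an arbitrary formula of
predicate logic without equality, which may have further free variables. A
first-order formula is {\it valid} if it has value $1$ under all assignments in
all $[0,1]$-valued structures.

\begin{corollary}\label{corollary:predicate}
A rule $\Gamma/\delta$ of \SL{} preserves validity under all first-order
substitutions iff it is admissible in \SL. In particular, this property is
decidable and EXPSPACE-complete.
\end{corollary}

\begin{proof}
Substitutions of \SL{} are first-order substitutions, which gives one direction.
For the other, by Theorem \ref{theorem:basis} it suffices to check that each step
of a derivation from $\mathcal B$ preserves validity after a first-order
substitution.

Fix a structure and values for the free variables other than $v$. As $v$ varies,
the values of the substituted formulas form a model, possibly infinite. By Lemma
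\ref{lemma:small}, consequence holds for such models too.

For the two kinds of rules, observe that changing all atomic values by at most
$\varepsilon$ changes the value of a formula of length $\ell$ by at most
$\ell\varepsilon$. Suppose $\alpha\vee\chi_p(\eta)$ is valid, but $\alpha<1$ in
some structure under some assignment. Round all atomic values to multiples of
$1/N$, where $N$ is large and prime to $p$. Then still $\alpha<1$. The value of
$\eta$ is now a multiple of $1/N$, so it differs from $1/p$, a contradiction.

Finally suppose that $\alpha\vee\neg\alpha$ and
$(\forall v\,\eta\vee\forall v\,\neg\eta)^3\to\alpha$ are valid. Given a
structure and an assignment, multiply all atomic values by $t\in[0,1]$. The value
of $\alpha$ is continuous in $t$ and lies in $\{0,1\}$, so it is constant. At
$t=0$ every formula has a value in $\{0,1\}$ that does not depend on the
assignment. Hence $\forall v\,\eta\vee\forall v\,\neg\eta$ has value $1$ at
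$t=0$, and so does $\alpha$. Therefore $\alpha$ has value $1$ at $t=1$.

The last assertion follows from Theorem \ref{theorem:complexity}.
\end{proof}

\end{document}
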